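\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[A nonlocal Darcy law for all exponents]{Weak solutions for a space time nonlocal Darcy law in all dimensions and for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the system
\[
\pa_t u=\Div(u\na p),\qquad \pa_t p=-(-\Delta)^s p+u^\beta
\]
has global weak solutions of finite energy in $\R^d$ for all $d\ge1$, $0<s<1$ and $\beta\ge1$. For $\beta$ above an explicit exponent $\beta_*(d,s)<2$ we use a one-sided Lipschitz truncation of the pressure, and the solutions satisfy the energy inequality with dissipation. The remaining exponents are reached by convex integration. For $\beta<2/(1+4s)$, every datum of positive mass has infinitely many solutions that satisfy the energy inequality with dissipation.
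\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Cauchy problem in $\R^d$, $d\ge1$, for
\begin{equation}\label{sys}
\begin{cases}
\pa_t u=\Div(u\na p),\\
\pa_t p=-(-\Delta)^s p+u^\beta,
\end{cases}
\end{equation}
where $0<s<1$ and $\beta\ge1$. The unknowns are a density $u\ge0$ and a pressure $p\ge0$. The first equation transports $u$ with the Darcy velocity $-\na p$. By the second, the pressure depends on the values of $u^\beta$ at all points and all earlier times.

Without the term $\pa_tp$, \eqref{sys} is a porous medium equation with fractional pressure, for which existence is well understood \cite{CV11,BIK15,STV19}. For $s=1$, the pair $(u,-\na p)$ is a potential flow of the compressible Stokes model in \cite[Chapter 8]{Lio98}. The tools of these theories are not available here: the Stroock--Varopoulos inequality does not apply, and $\Delta p$ is not known to be a function.

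System \eqref{sys} was introduced by Caffarelli, Gualdani and Zamponi \cite{CGZ}. They obtained weak solutions for $d=2$, $\beta>1$ and $1/\beta<s<1$ by the Div-Curl lemma, and left open the other values of $d$ and $s$, as well as the case $\beta=1$. For $d=3$ and $\beta=2$, Daus, Gualdani and Zamponi \cite{DGZ19} record existence for $s\ge3/4$ and extend it to $s>1/2$ on the torus. They also prove decay and weak-strong uniqueness for $s\ge 3/4$. All values of $s$ are allowed in \cite{DGXZZ}, again on the three-dimensional torus with $\beta=2$, but there the pressure equation holds only as an inequality. We know of no other existence results for \eqref{sys}.

Write $\La=(-\Delta)^{1/2}$, $Q_T=\R^d\times(0,T)$, and
\[
H[u,p]=\int_{\R^d}\Big(h(u)+\frac12|\na p|^2\Big)dx,\qquad
h(u)=\begin{cases}u^\beta/(\beta-1),&\beta>1,\\ u\log u,&\beta=1.\end{cases}
\]
The initial data are nonnegative and satisfy
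\begin{equation}\label{data}
u_{in}\in L^1\cap L^\beta,\quad p_{in}\in L^1\cap H^1,\quad\text{and}\quad
\big(|x|+\log(1+u_{in})\big)u_{in}\in L^1\ \text{ if }\beta=1 .
\end{equation}
We set $H_{in}=H[u_{in},p_{in}]$. A \emph{weak solution} is a pair $u,p\ge0$ such that, for every $T>0$,
\[
u\in L^\infty(0,T;L^1\cap L^\beta),\qquad p\in L^\infty(0,T;L^1\cap H^1),\qquad u\na p\in L^1(Q_T),
\]
and, for every $\phi\in C_c^\infty(\R^d\times[0,\infty))$,
\begin{align*}
\iint (u\,\pa_t\phi-u\na p\cdot\na\phi)\,dxdt+\int u_{in}\phi(0)\,dx&=0,\\
\iint (p\,\pa_t\phi-p\,\La^{2s}\phi+u^\beta\phi)\,dxdt+\int p_{in}\phi(0)\,dx&=0 .
\end{align*}
Since $u\na p\in L^1(Q_T)$, weak solutions conserve the mass of $u$. An \emph{energy solution} is a weak solution that belongs to the class $p\in L^2(0,T;H^{1+s})$ for all $T$ and satisfies
\begin{equation}\label{ei}
H[u(t),p(t)]+\int_0^t\|\La^s\na p\|_2^2\,dt'\le H_{in}\qquad\text{for a.e. }t>0 .
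\end{equation}
Finally, let
\[
\beta_*=\frac{2}{1+\delta_*},\qquad
\delta_*=4s\ \text{ if }d=1,\qquad \delta_*=\frac{2s(d+2)}{d+2+2s(d-2)}\ \text{ if }d\ge2 .
\]
Our result is the following.

\begin{theo}\label{main}
Let $d\ge1$, $0<s<1$, $\beta\ge1$, and assume \eqref{data}. Then \eqref{sys} has a global weak solution with $H[u(t),p(t)]\le H_{in}$ for a.e.\ $t>0$. More precisely:
\begin{enumerate}
\item[(i)] If $\beta>\beta_*$, there is an energy solution such that $u^\beta$ and $u\na p$ belong to $L^r(Q_T)$ for some $r>1$ and all $T$. If $2s\beta\ge d$, it also satisfies $u\in L^{\beta+1}(Q_T)$.
\item[(ii)] If $\beta<2$, $u_{in}\not\equiv0$, and either $s\le1/2$ or $d\ge3$, there are infinitely many weak solutions with $H[u(t),p(t)]\le H_{in}$ for a.e.\ $t>0$.
\item[(iii)] If $\beta<2/(1+4s)$ and $u_{in}\not\equiv0$, there are infinitely many energy solutions.
\end{enumerate}
\end{theo}

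The first assertion follows from (i) and (ii). Indeed $\beta_*<2$ always, $\beta_*<1$ when $d\le2$ and $s>1/2$, and the case $u_{in}\equiv0$ is trivial.

Part (i) contains the theorem of \cite{CGZ}, whose bounds on the time derivatives follow from the equations once $u\in L^{\beta+1}(Q_T)$. In the plane it replaces the condition $s>1/\beta$ by $s>1/\beta-1/2$. In every dimension it covers all $s$ when $\beta\ge2$, and more generally all $\beta\ge(2+4s)/(1+4s)$. For $d\ge 2$ it includes $\beta=1$ when $s>(d+2)/8$. For $d=1$, parts (i) and (iii) give energy solutions for all parameters off the curve $\beta=2/(1+4s)$.

The basic estimate is \eqref{ei}, which holds with equality for smooth solutions: test the two equations with $h'(u)$ and $-\Delta p$, and add. It gives compactness of $p$ but not of $u$. The Div-Curl argument of \cite{CGZ} amounts to testing the continuity equation with $p$, and this requires $u^{\beta+1}$ and $u|\na p|^2$ to be integrable. We test instead with a truncation $\phi$ of $p$ that satisfies
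\[
|\na\phi|\le C\lambda,\qquad \pa_t\phi\ge-\lambda^2 .
\]
No upper bound on $\pa_t\phi$ is imposed. Since $u^\beta\ge0$, the set where $\phi\neq p$ is then controlled by $\na p$ and $\La^{2s}p$ alone. Since $u\ge0$, the unbounded part of $u\,\pa_t\phi$ has a favorable sign. This yields both higher integrability and strong convergence of the density. Lipschitz truncation goes back to Acerbi and Fusco \cite{AF84}, and its two-sided form is used for Div-Curl lemmas in \cite{CDM11,BDS16}.

Parts (ii) and (iii) rest on a different observation. At small scales, a thin slab of density $c^{2/\beta}$ creates a pressure gradient of size $c$, which pushes the slab forward at speed $c$. Per unit volume it carries a flux $c^{1+2/\beta}$ and an energy of order $c^2$. For $\beta<2$ and large $c$, such slabs transport mass at almost no cost in energy. We use them in a convex integration scheme \cite{DS09}. The scheme follows those of Modena, Sz\'ekelyhidi and Sattig \cite{MS18,MS20} for the linear transport equation, which use the intermittency idea of \cite{BV19}. The concentration in time is taken from Cheskidov and Luo \cite{CL21}. In contrast with the linear problem, the velocity cannot be chosen freely here.

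One gap remains. For $2/(1+4s)\le\beta\le\beta_*$ our solutions have energy at most $H_{in}$, but we do not prove that $p\in L^2(0,T;H^{1+s})$ or that \eqref{ei} holds. Moreover, the solutions in (ii) and (iii) are not obtained as viscous limits, and uniqueness in the class $u\in L^{\beta+1}(Q_T)$ of \cite{CGZ} is not addressed.

Section \ref{tech} collects four lemmas. Part (i) is proved in Section \ref{sec.i}, and parts (ii) and (iii) in Section \ref{sec.ii}.

\section{Some technical results}\label{tech}

We denote by $M$ the centered Hardy--Littlewood maximal operator in $x$, and by $M_t$ the uncentered one in $t\in[0,T]$. Both are bounded on $L^r$ for $1<r\le\infty$. The average of $p$ over a ball $B$ is written $p_B$. Throughout,
\[
\delta=\frac2\beta-1,\qquad\text{so that}\qquad \beta>\beta_*\iff\delta<\delta_* .
\]

\begin{lemma}\label{trunc}
Let $p\ge0$ be bounded and continuous on $\R^d\times[0,T]$ and Lipschitz in $x$. Assume that $\pa_tp$ is locally integrable and $\pa_tp\ge-g$, with $g\ge0$. For $\lambda>0$ let
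\[
G=\{M|\na p|+(M_tMg)^{1/2}\le\lambda\}.
\]
Then there is a function $\phi$ such that $\phi=p$ on $G$ and
\[
0\le\phi\le2^dMp,\qquad|\na\phi|\le C(d)\lambda,\qquad t\mapsto\phi+\lambda^2t\ \text{ is nondecreasing.}
\]
Let $\pa_t\phi$ denote the pointwise derivative. Then $\na\phi=\na p$ and $\pa_t\phi=\pa_tp$ a.e.\ on $G$. For each $x$ and each absolutely continuous $v\ge0$ on $[0,T]$,
\begin{equation}\label{ibp}
\int_0^Tv\,\pa_t\phi\,dt\le\big[v\phi\big]_0^T-\int_0^T\phi\,v'\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Recall that the average of $|p-p(y)|$ over $B_r(y)$ is at most $CrM|\na p|(y)$. Let $(y,\tau)\in G$, $t\ge\tau$ and $r>0$. Then
\[
p(y,\tau)\le p_{B_r(y)}(\tau)+C\lambda r\le p_{B_r(y)}(t)+C\lambda r+\lambda^2(t-\tau).
\]
Given $x$, take $r=|x-y|$, or let $r\to0$ if $x=y$. Since $B_r(y)\subset B_{2r}(x)$, we have $p_{B_r(y)}(t)\le2^dMp(x,t)$. If $(x,t)\in G$, we also have $p_{B_r(y)}(t)\le p(x,t)+C\lambda r$. Hence, for $C_0=C_0(d)$ large,
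\[
\phi(x,t)=\max\Big\{0,\ \sup_{(y,\tau)\in G,\ \tau\le t}\big(p(y,\tau)-C_0\lambda|x-y|-\lambda^2(t-\tau)\big)\Big\}
\]
has the stated properties. Two functions that are differentiable a.e.\ on a line have the same derivative a.e.\ on the set where they agree. Finally, \eqref{ibp} is integration by parts for the Stieltjes measure $d\phi$, whose singular part is nonnegative.
\end{proof}

The next lemma takes the place of the Div-Curl lemma. It assumes no integrability of $u_nf_n$ or of $J_n\cdot\na p_n$.

\begin{lemma}\label{comp}
Let $0\le u_n\in H^1(0,T;L^2)$, and let $p_n$ be continuous and Lipschitz in $x$. Suppose that
\[
\pa_tu_n+\Div J_n=0,\qquad\pa_tp_n=f_n-g_n,\qquad f_n\ge0\qquad\text{in }Q_T .
\]
Assume that, locally in $Q_T$, the sequences $u_n^\beta$, $f_n$, $J_n$ are bounded in $L^r$ for some $r\in(1,2]$, that $f_n-u_n^\beta\to0$ in $L^1$, and that $p_n$, $\na p_n$, $g_n$ converge strongly in $L^2$. Then a subsequence of $u_n$ converges a.e.\ in $Q_T$.
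\end{lemma}

\begin{proof}
We may assume that $u_n$ generates a Young measure $\nu$. The weak limits of $u_n$ and $f_n$ are then $u=\langle\nu,\xi\rangle$ and $f=\langle\nu,\xi^\beta\rangle$. Let $p$ and $g$ be the limits of $p_n$ and $g_n$, so that $\pa_tp=f-g\in L^r_{loc}$. Let $p^n$ be mollifications of $p$ with radii tending to zero.

Fix $K>0$, an open set $Q'\Subset Q_T$ and a measurable set $B\subset Q'\cap\{f\le K\}$. Choose $\zeta_n\in C_c^\infty(Q')$ with $0\le\zeta_n\le1$ and $\zeta_n\to\one_B$ a.e., so slowly that
\[
\|\na_{x,t}\zeta_n\|_\infty\|p_n-p^n\|_{L^2(Q')}\to0 .
\]
Then $q_n=\zeta_n(p_n-p^n)$ and $\na q_n$ tend to zero in $L^2$, and
\[
\pa_tq_n=\one_B(f_n-f)+\eta_n,\qquad\eta_n\to0\ \text{ in }L^{r_1}\text{ for }1<r_1<r .
\]
In particular $\pa_tq_n\ge-K-|\eta_n|$. Apply Lemma \ref{trunc} to $1+\max\{-1,\min\{1,q_n\}\}$, with $K+|\eta_n|$ in the role of $g$ and $\lambda=\sqrt K+1$. Call the resulting set and function $G_n$ and $\phi_n$.

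By the maximal theorem, the complement of $G_n\cap\{|q_n|<1,\ |\eta_n|\le1\}$ has measure tending to zero. Hence $\phi_n-1$ and $\na\phi_n$ are uniformly bounded and tend to zero in measure. Also, since $\pa_t\phi_n\ge-\lambda^2$, for each $N>0$ we have
\[
\pa_t\phi_n\ge\one_B(\min\{f_n,N\}-f)-\eta_n',
\]
where $\eta_n'$ is uniformly bounded and tends to zero in measure.

Take $0\le\psi\in C_c^\infty(Q_T)$ with $\psi=1$ on $Q'$. By \eqref{ibp} with $v=\psi u_n$,
\[
\iint\psi u_n\,\pa_t\phi_n\le-\iint(\phi_n-1)u_n\pa_t\psi-\iint J_n\cdot\na\big(\psi(\phi_n-1)\big).
\]
The right-hand side tends to zero, because $u_n$ and $J_n$ are locally equi-integrable. Letting $n\to\infty$ and then $N\to\infty$, we obtain
\[
\iint_B\langle\nu,\xi^{\beta+1}\rangle\le\iint_B\langle\nu,\xi\rangle\langle\nu,\xi^\beta\rangle<\infty .
\]
Thus $(\xi-\xi')(\xi^\beta-\xi'^\beta)=0$ for $\nu\otimes\nu$-a.e.\ $(\xi,\xi')$, at a.e.\ point of $B$. Since $K$, $Q'$ and $B$ are arbitrary, $\nu$ is a Dirac mass a.e. Therefore $u_n\to u$ locally in measure.
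\end{proof}

The last two lemmas are used only in Section \ref{sec.ii}. A function is called $L$-periodic if it has period $L\le1$ in each direction of some orthonormal frame. If it has zero mean, we write $\Pi=\sum_{k\ne0}\Pi_ke^{ik\cdot y}$ and $|\Pi|_z^2=\sum|k|^{2z}|\Pi_k|^2$.

\begin{lemma}\label{comm}
Let $b$ be supported in a bounded set $B$, with $\|b\|_{C^{d+3}}\le1$, and let $\Pi$ be $L$-periodic with zero mean. Then, for $0\le z\le2$,
\[
\|b\Pi\|_{\dot H^z}\le C|\Pi|_z,\qquad\|[\La^{2s},b]\Pi\|_{\dot H^{1-s}}\le C|\Pi|_s,
\]
where $C$ depends only on $d$, $s$ and $B$.
\end{lemma}

\begin{proof}
We have $|\hat b(\xi)|\le C\langle\xi\rangle^{-d-3}$. For $|k|\ge1$, by treating $|\xi-k|\le|k|/2$ and its complement separately,
\[
|\xi|^z\le C|k|^z\langle\xi-k\rangle^2,\qquad
|\xi|^{1-s}\big||\xi|^{2s}-|k|^{2s}\big|\le C|k|^s\langle\xi-k\rangle^2 .
\]
The frequencies $k$ are $1$-separated, so the Cauchy--Schwarz inequality gives
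\[
\int\Big(\sum_k\langle\xi-k\rangle^{-d-1}|c_k|\Big)^2d\xi\le C\sum_k|c_k|^2 .
\]
Both claims follow from Plancherel's theorem.
\end{proof}

\begin{lemma}\label{prof}
Let $1\le\beta<2$, and let $s\le1/2$ or $d\ge3$. Fix a unit vector $\ee$ and $\mu>0$. There is $\eps_0>0$ with the following property. For all large $c$ there exist $\kappa\in[1,c]$, $L>0$, and an $L$-periodic union $E$ of slabs or boxes, of volume fraction $\theta$, such that
\begin{equation}\label{prof.1}
c^{1+2/\beta}\theta=\mu\kappa,\qquad \sigma+L\le c^{-\eps_0},\qquad\text{where }\sigma:=c\sqrt\theta .
\end{equation}
Moreover, the zero-mean periodic solution of $-c\,\pa_\ee\Pi+\La^{2s}\Pi=c^2(\one_E-\theta)$ satisfies
\begin{equation}\label{prof.2}
|\na\Pi+c(\one_E-\theta)\ee|_0+\kappa^{1/2}|\Pi|_{1-s}+|\Pi|_s=o(\sigma)\qquad\text{as }c\to\infty .
\end{equation}
If $\beta<2/(1+4s)$, one can also arrange that $\kappa^{-1/2}|\Pi|_{1+s}\to0$.
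\end{lemma}

\begin{proof}
Use a frame whose first vector is $\ee$, and write $k=(k_1,k')$. Let $E_k$ be the Fourier coefficients of $\one_E$, so that $\sum|E_k|^2=\theta$. Then $\Pi_k=c^2E_k/(|k|^{2s}-ick_1)$, and
\begin{equation}\label{Psi}
|\na\Pi+c(\one_E-\theta)\ee|_0^2=c^2\sum_{k\ne0}\Psi_c(k)|E_k|^2,\qquad
\Psi_c(k)=\frac{c^2|k'|^2+|k|^{4s}}{c^2k_1^2+|k|^{4s}} .
\end{equation}
If this quantity is $o(\sigma^2)$, then $|\Pi|_1\le2\sigma$, and hence $|\Pi|_z\le2L^{1-z}\sigma$ for $z<1$. This handles the third term in \eqref{prof.2}, and also the second when $\kappa=1$.

\emph{Case $s\le1/2$.} Take $\kappa=1$, $\theta=\mu c^{-2-\delta}$, $L=1/c$ and $E=\{y_1\in[0,\theta L]+L\Z\}$. Only frequencies with $k'=0$ occur, and for these $\Psi_c(k)\le c^{-2}|k|^{4s-2}\le c^{-2}$.

\emph{Case $\beta<2/(1+4s)$, that is, $\delta>4s$.} Use slabs of the same form, with thickness $\ell=\theta L$ and
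\[
\sigma=c^{-\eps_1},\qquad\kappa=c^\delta\sigma^2/\mu,\qquad\ell^{2s}=\sigma/\kappa .
\]
Then $L$ is a constant times $c^{2+2\eps_1-(\delta-\eps_1)/2s}$, and \eqref{prof.1} holds for small $\eps_1>0$. As before, $\Psi_c\le c^{-2}$. From $|k||\Pi_k|\le c|E_k|$ and $|E_k|\le\min\{\theta,2/(L|k|)\}$ we get $|\Pi|_{1\pm s}\le C\sigma\ell^{\mp s}$. Hence
\[
\kappa^{1/2}|\Pi|_{1-s}\le C\sigma^{3/2},\qquad\kappa^{-1/2}|\Pi|_{1+s}\le C\sigma^{1/2}.
\]

\emph{Case $s>1/2$, $d\ge3$.} Take $\kappa=1$ and $\theta=\mu c^{-2-\delta}$. Fix $\gamma,K\ge1$, let $F=[0,1]\times[0,K]^{d-1}$, and set
\[
E=\ell F+L\Z^d,\qquad c\ell^{2s-1}=\gamma,\qquad L^d=\ell^dK^{d-1}/\theta .
\]
Then $L/\ell\to\infty$. Also, $L$ is a constant times $c^{(2+\delta)/d-1/(2s-1)}$, and this exponent is negative because $2+\delta\le d$.

Since $\Psi_c(\xi/\ell)=\Psi_\gamma(\xi)$, the quantity \eqref{Psi} divided by $\sigma^2$ is a Riemann sum, of mesh $2\pi\ell/L$, for
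\[
I(\gamma,K)=\frac{1}{(2\pi)^d|F|}\int\Psi_\gamma|\widehat{\one_F}|^2d\xi
=\int\Psi_\gamma(\xi_1,\xi'/K)\,d\nu(\xi_1)\cdots d\nu(\xi_d).
\]
Here $\nu$ is the probability measure with density $(2\pi)^{-1}|\widehat{\one_{[0,1]}}|^2\le1$. The Riemann sums converge by dominated convergence, because $\Psi_\gamma|\widehat{\one_F}|^2\le C(1+|\xi|^{2-4s})\prod_j\langle\xi_j\rangle^{-2}$ and $4s-2<d$.

The term $\gamma^2|\xi'|^2$ in the numerator of $\Psi_\gamma$ contributes
\[
\int\frac{\gamma^2|\xi'|^2}{\gamma^2\xi_1^2+|\xi|^{4s}}\,d\nu(\xi_1)\le\min\{\pi\gamma|\xi'|^{2-2s},\ \gamma^2|\xi'|^{2-4s}\}.
\]
This is bounded and tends to zero as $\xi'\to0$. The other term of $\Psi_\gamma$ is at most $1$. Therefore
\[
\lim_{K\to\infty}I(\gamma,K)=\int\frac{|\xi_1|^{4s}}{\gamma^2\xi_1^2+|\xi_1|^{4s}}\,d\nu(\xi_1),
\]
which tends to zero as $\gamma\to\infty$. We conclude by a diagonal choice of $\gamma$ and $K$, growing sufficiently slowly with $c$.
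\end{proof}

\section{Proof of the main theorem: part (i)}\label{sec.i}

We solve a regularized problem, prove bounds that are uniform in the regularization parameter, and pass to the limit with Lemma \ref{comp}. Fix $T>0$.

\subsection{The regularized problem}
For $0<\eps<1$ and $0\le u\le1/\eps$ put
\[
m(u)=u(1-\eps u),\qquad f(u)=u^\beta\Big(1-\frac{\beta}{\beta+1}\eps u\Big).
\]
Then $0\le m(u)\le u$, $u^\beta/(\beta+1)\le f(u)\le u^\beta$ and $f'=h''m$. Extend $m$ and $f$ by constants to bounded Lipschitz functions on $\R$, and consider
\begin{equation}\label{reg}
\pa_tu=\eps^3\Delta u+\Div(m(u)\na p),\qquad
\pa_tp=f(u)-g,\qquad g:=\La^{2s}p-\eps\Delta p .
\end{equation}
We use nonnegative $C_c^\infty$ data with $u(0)\le1/\eps$, obtained by truncation and mollification. They converge to $u_{in}$ in $L^1\cap L^\beta$ and to $p_{in}$ in $L^1\cap H^1$, and their energies converge to $H_{in}$. If $\beta=1$, their first moments are bounded.

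The gradients of both semigroups in \eqref{reg} have norm at most $C_\eps t^{-1/2}$ on every $L^r$. Given $u$, Duhamel's formula thus defines a continuous $p\ge0$, with $p$ and $\na p$ bounded independently of $u$. The map $u\mapsto m(u)\na p$ is then globally Lipschitz on $C([0,T];L^1\cap L^2)$. The contraction principle, with an exponential weight in time, gives a unique global solution.

By the $L^2$ theory of the linear equations we get, in turn, $p\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$, then $u\in L^2(0,T;H^1)$, and then $u\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$. Testing with $\min\{u,0\}$ and $(u-1/\eps)_+$ shows that $0\le u\le1/\eps$. The mass of $u$ is conserved, and $\frac{d}{dt}\int p\,dx=\int f(u)\,dx$.

Test the two equations with $h'(u+\eta)-h'(\eta)$ and $-\Delta p$, and use conservation of mass. As $\eta\downarrow0$, we have $h''(u+\eta)m(u)\to f'(u)$ boundedly on $\{u>0\}$, and $\int(h(u+\eta)-h(\eta))\,dx\to\int h(u)\,dx$. We obtain
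\begin{equation}\label{ei.eps}
H[u(t),p(t)]+\int_0^t\big(\|\La^s\na p\|_2^2+\eps\|\Delta p\|_2^2\big)dt'\le H[u(0),p(0)] .
\end{equation}
Set
\[
\cE=2+\sup_{t\le T}\big(\|u\|_\beta^\beta+\|p\|_1+\|\na p\|_2^2\big)+\int_0^T\big(\|\La^s\na p\|_2^2+\eps\|\Delta p\|_2^2\big)dt<\infty .
\]
For $\beta>1$, \eqref{ei.eps} bounds $\cE$ uniformly in $\eps$. For $\beta=1$ this will be proved in Section \ref{sec.lim}. Until then, $C_\cE$ denotes any quantity bounded by $C\cE^C$, with $C$ independent of $\eps$. By the Gagliardo--Nirenberg inequality,
\begin{equation}\label{basic}
\sup_{t\le T}\|p\|_{H^1}+\|g\|_{L^2(Q_T)}+\|\na p\|_{L^{2+4s/d}(Q_T)}\le C_\cE .
\end{equation}
Testing the first equation with $u$ gives
\[
\eps^3\iint|\na u|^2\le\frac12\|u(0)\|_2^2+\frac12\iint u^2|\Delta p|\le C_\cE\,\eps^{-2},
\]
and so
\begin{equation}\label{visc}
\|\eps^3\na u\|_{L^2(Q_T)}\le C_\cE\sqrt\eps .
\end{equation}

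\subsection{Bounds for the source and the flux}

\begin{lemma}\label{flux}
If $\beta>\beta_*$, there is $r=r(d,s,\beta)>1$ such that
\[
\|u^\beta\|_{L^r(Q_T)}+\|u\na p\|_{L^1\cap L^r(Q_T)}\le C_\cE .
\]
If $2s\beta\ge d$, then also $\|u\|_{L^{\beta+1}(Q_T)}\le C_\cE$.
\end{lemma}

\begin{proof}
Let
\[
W=\max\big\{1,\ M|\na p|+(M_tM|g|)^{1/2}\big\}.
\]
Then $|\na p|\le W$ and $|g|\le W^2$ a.e. By \eqref{basic} and the maximal theorem,
\begin{equation}\label{Wq}
\iint_{\{W>1\}}W^q\le C_\cE\qquad\text{for }0\le q\le\min\{4,\,2+4s/d\}.
\end{equation}

\emph{Step 1: testing with the truncation.} For $\lambda\ge1$, let $\phi$ be given by Lemma \ref{trunc}, with $|g|$ in the role of $g$. Then $G=\{W\le\lambda\}$ and $|\na\phi|\le C\min\{W,\lambda\}$. Moreover $\|\na\phi\|_{L^2(Q_T)}\le C_\cE$, by \eqref{Wq} with $q=2$. From \eqref{ibp} and \eqref{reg},
\[
\iint_Gu\,(f(u)-g)-\lambda^2\iint_{G^c}u\le\int u(T)\phi(T)\,dx+\iint\big(m(u)\na p+\eps^3\na u\big)\cdot\na\phi .
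\]
Together with \eqref{visc}, this gives
\begin{equation}\label{key}
\iint_{\{W\le\lambda\}}u^{\beta+1}\le C\iint uW\min\{W,\lambda\}+\int u(T)\phi(T)\,dx+C_\cE ,
\end{equation}
with $C=C(d,\beta)$.

Suppose that $2s\beta\ge d$. Then $L^1\cap H^1\subset L^{\beta'}$, so the boundary term is at most $C\|u(T)\|_\beta\|Mp(T)\|_{\beta'}\le C_\cE$. Let $\lambda\to\infty$, and use Young's inequality on $\{W>1\}$ together with \eqref{Wq} for $q=2+2/\beta$. This proves the last claim of the lemma.

In general, $\|\phi(T)\|_2\le C\|p(T)\|_2\le C_\cE$. For $\beta\ge2$ the boundary term is therefore at most $C_\cE$. For $\beta<2$ it is at most $C_\cE\lambda^{d/(d+2)}$, because $\|\phi\|_\infty\le C\|\phi\|_2^{2/(d+2)}\|\na\phi\|_\infty^{d/(d+2)}$.

\emph{Step 2: integration in $\lambda$.} We choose $\alpha$ slightly smaller than $\min\{1,2/\beta\}$ and put $q=2+2/\beta-\alpha$. Then $q>\max\{2,2+\delta\}$, and we can require that $q<4$ and
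\[
\begin{cases}
\alpha>0\ \text{ and }\ q\le2+4s/d,&\text{if }\beta\ge2,\\
\alpha>\max\{d/(d+2),\,2/3\}\ \text{ and }\ q\le2+\delta_*,&\text{if }\beta<2 .
\end{cases}
\]
The second choice is possible because $\delta<\delta_*$. Multiply \eqref{key} by $\lambda^{-1-\alpha}$ and integrate over $(1,\infty)$. We find
\[
\iint u^{\beta+1}W^{-\alpha}\le C\iint uW^{2-\alpha}+C_\cE .
\]
The left-hand side is finite. On the set $\{u^\beta>KW^2\}$ we have $uW^{2-\alpha}\le K^{-1}u^{\beta+1}W^{-\alpha}$, and for $K=2C$ this part is absorbed. The set $\{W=1\}$ is controlled by the mass. Hence
\begin{equation}\label{Y}
\iint\big(u^{\beta+1}W^{-\alpha}+uW^{2-\alpha}\big)\le CY+C_\cE,\qquad
Y=\iint_{\{W>1,\ u^\beta\le KW^2\}}uW^{2-\alpha}.
\end{equation}
Distinguishing the cases $W\le u^{\beta/2}$ and $W>u^{\beta/2}$, one checks that each of
\[
(u^\beta)^{q/2},\qquad(uW)^{q/(2+\delta)},\qquad uW
\]
is bounded by the integrand on the left of \eqref{Y}. It thus remains to prove that $Y\le C_\cE$.

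The integrand of $Y$ is at most $CW^q$. If $\beta\ge2$, or if $d\le2$ (where $\delta_*=4s/d$), we conclude by \eqref{Wq}.

\emph{Step 3: the case $d\ge3$, $\beta<2$.} Here we use that the source has small integral where the pressure is large. Let $k=(d+2)/(d-2)$ and $\cP=MMp$. We claim that
\begin{equation}\label{hidden}
\iint u^\beta\cP^k\le C_\cE .
\end{equation}
Since $M$ is monotone and sublinear, $\cP$ is bounded, belongs to $H^1(0,T;L^2)$, and satisfies $\pa_t\cP\ge-MM|g|$. Using $p\le\cP$, we get
\[
\iint f(u)\cP^k=\iint(\pa_tp+g)\cP^k\le\|\cP(T)\|_{k+1}^{k+1}+(k+1)\iint\cP^kMM|g| .
\]
The first term is at most $C_\cE$, because $k+1=2d/(d-2)$. For $z\in\{s,1\}$, the H\"older, Sobolev and interpolation inequalities give
\begin{align*}
\int\cP^kMM|\La^{2z}p|\,dx&\le C\|p\|_{\frac{2dk}{d+2-2z}}^k\|\La^{2z}p\|_{\frac{2d}{d-2+2z}}\\
&\le C\|p\|_{\dot H^{1+z/k}}^k\|p\|_{\dot H^{1+z}}\le C\|\na p\|_2^{k-1}\|p\|_{\dot H^{1+z}}^2 .
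\end{align*}
Adding the case $z=s$ to $\eps$ times the case $z=1$ proves \eqref{hidden}.

Next we use a pointwise interpolation inequality of the type in \cite{MS99}. A Littlewood--Paley splitting at frequency $N$ gives $|\na p|\le CN\,Mp+CN^{-s}M|\La^{1+s}p|$. Optimize in $N$, apply $M$, and use H\"older's inequality. This yields
\[
(M|\na p|)^{2+2s}\le C\,\cP^{2s}D^2,\qquad D=MM|\La^{1+s}p|,\qquad\|D\|_{L^2(Q_T)}\le C_\cE .
\]
We now bound the integrand of $Y$. Where $W>2M|\na p|$, it is at most $CW^4\le C(M_tM|g|)^2$. Where $W\le2M|\na p|$ and $u\le1$, it is at most $4(M|\na p|)^2$.

For the remaining set, put $\omega=2s/(k+2s)$, so that $\omega<2/3$ and $\delta_*=k\omega=2s(1-\omega)$. There $1\le u^\beta\le KW^2$, and so
\[
uW^{2-\alpha}\le Cu^{\beta\omega}W^{\max\{q-2\omega,\,2-\alpha\}}\le Cu^{\beta\omega}W^{(2+2s)(1-\omega)}\le C(u^\beta\cP^k)^\omega(D^2)^{1-\omega}.
\]
The second inequality uses $(2+2s)(1-\omega)=2-2\omega+\delta_*$, together with $q\le2+\delta_*$ and $\alpha>2/3>(2-k)\omega$. By \eqref{hidden} and H\"older's inequality, $Y\le C_\cE$.
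\end{proof}

\subsection{The limit $\eps\to0$}\label{sec.lim}
We first bound $\cE$ when $\beta=1$. Testing with bounded approximations of $\langle x\rangle$ and using Lemma \ref{flux}, we find
\[
R:=1+\sup_{t\le T}\int\langle x\rangle u\,dx\le C+\|u\na p\|_{L^1(Q_T)}\le C\cE^C .
\]
Jensen's inequality with respect to the density $CR^{-d}e^{-|x|/R}$ gives $\int u\log u\,dx\ge-C(1+\log R)$. Then \eqref{ei.eps} implies $\cE\le C(1+\log\cE)$. Thus $\cE$ and $R$ are bounded uniformly in $\eps$.

Now let $\beta\ge1$, and denote the solution of \eqref{reg} by $(u_\eps,p_\eps)$. The functions $p_\eps$, $\na p_\eps$ and $\La^{2s}p_\eps$ are bounded in $L^2(0,T;H^{\min\{s,1-s\}})$. Their time derivatives are bounded in $L^2(0,T;H^{-d-2})$. By the Aubin--Lions lemma they converge strongly in $L^2(B_N\times(0,T))$ for all $N$, along a subsequence. Moreover $\eps\Delta p_\eps\to0$ in $L^2(Q_T)$.

We apply Lemma \ref{comp} with $J_\eps=-m(u_\eps)\na p_\eps-\eps^3\na u_\eps$ and $f_\eps=f(u_\eps)$. Its remaining hypotheses follow from Lemma \ref{flux}, from \eqref{visc}, and from $|f(u_\eps)-u_\eps^\beta|\le u_\eps^\beta\min\{1,\eps u_\eps\}$. By a diagonal argument in $T$ we may assume that $u_\eps\to u$ and $\na p_\eps\to\na p$ a.e.\ in $\R^d\times(0,\infty)$. Vitali's theorem gives
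\[
f(u_\eps)\to u^\beta,\qquad m(u_\eps)\na p_\eps\to u\na p\qquad\text{in }L^1_{loc}(\R^d\times[0,\infty)).
\]
Hence $(u,p)$ is a weak solution, and it inherits the bounds of Lemma \ref{flux}.

Inequality \eqref{ei} follows from \eqref{ei.eps} by Fatou's lemma and weak lower semicontinuity. When $\beta=1$, Fatou's lemma is applied to the nonnegative function $u_\eps\log u_\eps+\langle x\rangle^{1/2}u_\eps+e^{-\langle x\rangle^{1/2}}$. The integral of its middle term converges for a.e.\ $t$, by the bound on $R$. This proves part (i).

\section{Proof of the main theorem: parts (ii) and (iii)}\label{sec.ii}

In this section $1\le\beta<2$ and $u_{in}\not\equiv0$. We keep the pressure equation satisfied exactly and remove, step by step, a defect in the continuity equation. To each density $u$ we associate
\[
p=P[u]:=e^{-t\La^{2s}}p_{in}+\int_0^te^{-(t-t')\La^{2s}}u^\beta(t')\,dt',\qquad J=-u\na p .
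\]
For part (ii) we set
\[
\|q\|_X=\sup_{t>0}\|\na q\|_2,\qquad\cH_u(t)=H[u(t),p(t)].
\]
For part (iii) we add $\|\La^s\na q\|_{L^2(0,\infty;L^2)}$ to $\|q\|_X$, and $\int_0^t\|\La^s\na p\|_2^2dt'$ to $\cH_u(t)$. In both cases, testing with $-\Delta q$ shows that
\begin{equation}\label{lin}
\pa_tq+\La^{2s}q=F_1+F_2,\ \ q(0)=0\quad\Longrightarrow\quad
\|q\|_X\le C\big(\|\na F_1\|_{L^1_tL^2_x}+\|F_2\|_{L^2_t\dot H^{1-s}_x}\big).
\end{equation}
We also write $\|F\|_*=\int_0^\infty e^{-t}\|F(t)\|_1\,dt$ and
\[
\dist(\tilde u,u)=\sup_{t>0}\big(\|\tilde u-u\|_{L^1\cap L^\beta}+\|h(\tilde u)-h(u)\|_1\big)+\|P[\tilde u]-P[u]\|_X .
\]

\subsection{Subsolutions}
A pair $(u,R)$ with $u\ge0$ is a \emph{subsolution} if:
\begin{enumerate}
\item[(S1)] $u\in L^\infty(0,\infty;L^1\cap L^\beta)$, $h(u(t))\in L^1$, and $\|p\|_X+\int_0^\infty e^{-t}\|u\|_2\,dt+\|R\|_*<\infty$;
\item[(S2)] $\pa_tu+\Div(J+R)=0$ and $u(0)=u_{in}$, in the weak sense;
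\item[(S3)] $u$ is smooth and positive on an open set $\Omega_u$ of full measure in $\R^d\times(0,\infty)$;
\item[(S4)] $\sup_{t\ge t_0}\cH_u(t)<H_{in}$ for every $t_0>0$.
\end{enumerate}

A first subsolution comes from the heat flow run at high speed. Let $j=\frac d2(\beta-1)+\frac d4+\frac12$, and for $K\ge1$ set
\begin{equation}\label{first}
u(t)=e^{\tau(t)\Delta}u_{in},\qquad\tau(t)=(Kt)^{1/(1+j)}+(Kt)^2,\qquad R=u\na p-\tau'\na u .
\end{equation}
The heat kernel bounds give $\|u\|_2\le C\tau^{-d/4}$, $\|\na u\|_1\le C\tau^{-1/2}$ and $\|\na u^\beta\|_2\le C\tau^{-j}$. Since $2j>1$,
\[
\int_0^t\|\na u^\beta\|_2\,dt'\le\frac CK\min\{\tau(t),1\}.
\]
Testing the pressure equation with $-\Delta p$, we deduce
\[
\frac12\|\na p(t)\|_2^2+\int_0^t\|\La^s\na p\|_2^2\,dt'\le\frac12\|\na p_{in}\|_2^2+\frac CK\min\{\tau(t),1\}.
\]
Properties (S1)--(S3) follow.

Along the heat flow $v=e^{\tau\Delta}u_{in}$, the entropy $\int h(v)\,dx$ decreases at the rate $\beta\int v^{\beta-2}|\na v|^2dx>0$. This rate is nonincreasing in $\tau$ by Jensen's inequality, because $(v,\xi)\mapsto v^{\beta-2}|\xi|^2$ is convex for $1\le\beta\le2$. Hence
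\[
\int h(u(t))\,dx\le\int h(u_{in})\,dx-c_0\min\{\tau(t),1\},
\]
with $c_0>0$ independent of $K$. Therefore (S4) holds for all large $K$.

\subsection{Reduction of the defect}

\begin{lemma}\label{step}
Let $(u,R)$ be a subsolution, and let $Q=B\times I$ be a bounded open box with $\overline Q\subset\Omega_u$. For every $\xi\in\R^d$ and $\eta>0$ there is a subsolution $(\tilde u,\tilde R)$ with $\tilde u=u$ outside $Q$, $\Omega_{\tilde u}\supset\Omega_u\setminus\overline Q$, and
\[
\dist(\tilde u,u)\le\eta,\qquad\|\tilde J-J\|_*\le\|\xi\one_Q\|_*+\eta,\qquad\|\tilde R-R+\xi\one_Q\|_*\le\eta .
\]
\end{lemma}

\begin{proof}
We may assume that $\xi=|\xi|\ee\ne0$. Choose $\bar a\in C_c^\infty(Q)$ and $\rho\in C_c^\infty(0,1)$ with values in $[0,1]$, close in $L^1$ to $\one_Q$ and $\one_{(0,1)}$. We take both to be $(d+4)$-th powers of smooth nonnegative functions. Let $\bar\rho=\int\rho$, apply Lemma \ref{prof} with $\mu=|\xi|/\bar\rho$, and put $A=c^{2/\beta}$. Then
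\[
cA\theta=\mu\kappa,\qquad A\theta\le A^\beta\theta=\sigma^2 .
\]
For a large integer $n$ define
\[
\rho_\kappa(t)=\sum_{i\in\Z}\rho(\kappa(nt-i)),\qquad
\Theta(t)=\int_0^t\Big(\frac{\kappa\rho_\kappa}{\bar\rho}-1\Big)dt',\qquad a=\bar a\rho_\kappa .
\]
Then $|\Theta|\le1/n$, the function $a$ vanishes outside a set of times of measure $C/\kappa$, and
\begin{equation}\label{mean}
cA\theta\,a\,\ee=(1+\Theta')\,\bar a\,\xi .
\end{equation}
Fix $\psi\in C_c^\infty(B)$ with $\int\psi=1$. Let $\chi(x,t)=\one_E(x-ct\ee-y_0)$, where the shift $y_0$ is chosen in Step 3. We set $\tilde u=u'+w$, where
\[
u'=u-\Theta\,\xi\cdot\na\bar a,\qquad w=Aa(\chi-\theta)-\bar w(t)\psi,\qquad\bar w(t)=\int Aa(\chi-\theta)\,dx .
\]
Below, $o(1)$ refers to $c\to\infty$ with $n$ fixed. Constants $C$ may depend on $n$, but not on $c$ or $y_0$. The constants in $O(1/n)$ depend on none of $n$, $c$, $y_0$.

\emph{Step 1: the density.} Expand $\chi-\theta$ in a Fourier series, and use the smoothness of $\bar a$ and $L\le c^{-\eps_0}$. This shows that $\bar w$ and $\pa_t\bar w$ are $O(c^{-N})$ for every $N$. We have
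\[
\tilde u=u_-+Aa\chi,\qquad u_-=u'-A\theta a-\bar w\psi .
\]
For large $n$ and $c$, the function $u_-$ lies between two fixed positive constants on $\overline Q$. So (S3) holds after removing the part of the jump set of $\chi$ that lies in $\overline Q$. At each time, the set $B\cap\{\chi=1\}$ has measure at most $C\theta$. Since $A^\beta\theta\log A\to0$, the first part of $\dist(\tilde u,u)$ is $O(1/n)+o(1)$.

Because $\chi$ takes only the values $0$ and $1$,
\[
\tilde u^\beta=u'^\beta+c^2b(\chi-\theta)+b_0,\qquad
b=\Big(a+\frac{u_-}A\Big)^\beta-\Big(\frac{u_-}A\Big)^\beta,\qquad b_0=\sigma^2b+u_-^\beta-u'^\beta .
\]
Let $v$ be either $a+u_-/A$ or $u_-/A$. By the choice of $\bar a$ and $\rho$, any derivative of $v$ of order $i\le d+4$ in space is bounded on $Q$ by $Cv^{1-i/(d+4)}$. The same holds, with an extra factor $\kappa$, if one of the $i$ derivatives is taken in time. The chain rule and $\beta\ge1$ then give
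\[
\|b\|_{C^{d+3}_x}+\kappa^{-1}\|\pa_tb\|_{C^{d+3}_x}\le C,\qquad\|b_0\|_{C^1_x}\le C\sigma^2,\qquad\|b-a^\beta\|_\infty\to0 .
\]
Note that $b=0$ wherever $a=0$, and that $b_0$ is supported in $Q$.

\emph{Step 2: the pressure.} Let $p'=P[u']$ and $\pi=P[\tilde u]-p'$. By \eqref{lin}, $\|p'-p\|_X=O(1/n)$. Evaluate $\Pi$ at $x-ct\ee-y_0$. Then
\[
(\pa_t+\La^{2s})(\pi-b\Pi)=b_0-(\pa_tb)\Pi-[\La^{2s},b]\Pi .
\]
By \eqref{lin}, Lemma \ref{comm} and \eqref{prof.2},
\[
\|\pi-b\Pi\|_X\le C\big(\sigma^2+\kappa^{1/2}|\Pi|_{1-s}+|\Pi|_s\big)=o(\sigma).
\]
Using \eqref{prof.2} once more, we obtain
\begin{equation}\label{grad}
\sup_t\|\na\pi+cb(\chi-\theta)\ee\|_2=o(\sigma),\qquad\sup_t\|\na\pi\|_2\le C\sigma .
\end{equation}
For part (iii) we also have $\|b\Pi\|_{L^2_t\dot H^{1+s}_x}\le C\kappa^{-1/2}|\Pi|_{1+s}\to0$. In both cases, therefore, $\dist(\tilde u,u)=O(1/n)+o(1)$.

\emph{Step 3: the flux.} We have
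\[
\tilde J-J=(u\na p-u'\na p')-u'\na\pi-w\na p'-w\na\pi .
\]
In the norm $\|\cdot\|_*$, the first term is $O(1/n)$ and the second is at most $C\sigma$. The function $p'$ does not depend on $y_0$. Hence the average of $\|w\na p'\|_*$ over $y_0$ in a period cell is at most $CA\theta+o(1)$. We fix $y_0$ so that $\|w\na p'\|_*=o(1)$.

For the last term, note that $\|w\|_{L^1_tL^2_x}\le CA\sqrt\theta/\kappa\le C/\sigma$ and $\|cAa\chi\|_*\le C$. By \eqref{grad},
\[
-w\na\pi=cA\,ab\,(\chi-\theta)^2\ee+o(1)=cA\,a^{1+\beta}\chi\,\ee+o(1).
\]
Thus, in the norm $\|\cdot\|_*$,
\begin{equation}\label{newflux}
\tilde J-J=cA\,a^{1+\beta}\chi\,\ee+O(1/n)+o(1).
\end{equation}

\emph{Step 4: the new defect.} Let $Z=\na\Delta^{-1}(\chi-\theta)$, computed on the period cell. The gradient of the periodic Green function is integrable, so the mean of $|Z|$ is at most $CL\theta$. Put $\varphi=A(\pa_ta+c\,\pa_\ee a)$, and note that $\|\varphi\|_{C^1_x}\le CAc$ because $\kappa\le c$. Since $(\pa_t+c\,\pa_\ee)\chi=0$,
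\[
\pa_tw+\Div\big(cAa(\chi-\theta)\ee\big)=\Div(\varphi Z)-\big(Z\cdot\na\varphi+\psi\,\pa_t\bar w\big).
\]
The last bracket is supported in $B$ and has zero integral, because $\int w\,dx=0$. By Bogovski\u\i's formula it is the divergence of a field whose $L^1$ norm is at most $C$ times its own. So the right-hand side equals $-\Div R_1$, with
\[
\|R_1\|_*\le CAcL\theta/\kappa+o(1)=o(1).
\]
Moreover $\pa_tu'=-\Div(J+R+\Theta'\bar a\xi+\Theta\,\pa_t\bar a\,\xi)$. In view of \eqref{mean}, property (S2) holds for $\tilde u$ with
\[
\tilde R=R-\bar a\xi+cAa\chi\ee-(\tilde J-J)+\Theta\,\pa_t\bar a\,\xi+R_1 .
\]
By \eqref{newflux},
\[
\tilde R=R-\bar a\xi+cA\,a(1-a^\beta)\chi\,\ee+O(1/n)+o(1).
\]
Now $1-a^\beta\le2(1-\bar a)+2(1-\rho_\kappa)$. Averaging first over the period $L$ in space, and then over the period $1/n$ in time, we find
\begin{align*}
\|cAa\chi\|_*&=\|\bar a\xi\|_*+O(1/n)+o(1),\\
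\|cAa(1-a^\beta)\chi\|_*&\le2\|\bar a(1-\bar a)\xi\|_*+\frac{2\|\bar a\xi\|_*}{\bar\rho}\int\rho(1-\rho)\,dt+O(1/n)+o(1).
\end{align*}
The three estimates of the lemma follow by choosing first $\bar a$ and $\rho$, then $n$, and finally $c$.

Property (S1) follows from the bounds above. For (S4), observe that $\cH_{\tilde u}=\cH_u$ before the time $\inf I>0$. At later times the two differ by at most a constant, depending on $u$ only, times $\dist(\tilde u,u)$. So (S4) is preserved when $\eta$ is small, which we may assume.
\end{proof}

\subsection{The iteration}
Let $(u_0,R_0)$ be the subsolution \eqref{first}, and let $\eta>0$. Suppose that $(u_i,R_i)$ has been constructed. Since $\Omega_{u_i}$ is open and has full measure, $R_i$ can be approximated in $\|\cdot\|_*$ by finite sums $\sum_l\xi_l\one_{Q_l}$, where the boxes $Q_l$ have disjoint closures contained in $\Omega_{u_i}$. Apply Lemma \ref{step} to these boxes one after the other. We obtain a subsolution $(u_{i+1},R_{i+1})$ with
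\[
\dist(u_{i+1},u_i)+\|R_{i+1}\|_*\le2^{-i-1}\eta,\qquad\|J_{i+1}-J_i\|_*\le\|R_i\|_*+2^{-i-1}\eta .
\]
Hence $u_i$ converges with respect to $\dist$ to some $u\ge0$ with $\dist(u,u_0)\le\eta$, and $J_i$ converges in $\|\cdot\|_*$. Let $p=P[u]$, which is nonnegative and belongs to $L^\infty(0,T;L^1\cap H^1)$ for all $T$. Along a subsequence $u_i\to u$ and $\na P[u_i]\to\na p$ a.e., so the limit of $J_i$ is $-u\na p$.

Since $R_i\to0$, the pair $(u,p)$ is a weak solution. By (S4) it satisfies $\cH_u\le H_{in}$, which is the bound required in (ii) and in (iii) respectively. Different values of $K$ in \eqref{first} give densities $u_0$ at positive distance from each other, and $\eta$ is arbitrary. So there are infinitely many solutions, and Theorem \ref{main} is proved.

\medskip
\noindent\emph{Remark.} For $\beta<2/(1+4s)$, the norm $\|u\na p\|_{L^1(Q_2)}$ is unbounded on the set of energy solutions with given data. Indeed, as $K\to\infty$ and $\eta\to0$, the mass left in any fixed ball during the times $1<t<2$ tends to zero. Testing with a cutoff of radius $N$ then shows that $\liminf\|u\na p\|_{L^1(Q_2)}\ge N\|u_{in}\|_1/C$ for all large $N$. In particular, for $d=1$ the exponent $\beta_*$ cannot be lowered in any flux estimate that is valid for all energy solutions.

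\end{document}
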